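# Modulational instability and inelastic soliton collisions in the modular Korteweg – de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two effects which distinguish sign-changing waves of the modular Korteweg – de Vries equation from classic KdV waves are proved without any small parameter. First, every symmetric sign-changing periodic wave is modulationally unstable, whatever its amplitude, and the growth rate of long modulations is given by an explicit formula. The same holds for the nonlinearity $|u|^pu_x$ with $0<p\le4$. Second, a collision of two solitons is elastic if and only if they have the same sign, for every ratio of their velocities. If the signs differ and the amplitude ratio is at most 0.64, the outcome is not a sum of any finite number of solitons with distinct velocities. The inelasticity is traced to a resonance at the zero crossing between the solitons.

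## 1. Introduction

This paper deals with real solutions of the modular Korteweg – de Vries equation

$$u_t+6|u|u_x+u_{xxx}=0. \tag{1}$$

It goes back to [Rudenko, 2013], where the question of its integrability was posed. As long as $u$ keeps one sign, $|u|$ obeys the classic KdV equation. Hence (1) has solitons of both polarities,

$$R=\pm\frac{\kappa^2}{2}\,\mathrm{sech}^2\Big[\frac{\kappa}{2}(x-\kappa^2t-x_0)\Big], \tag{2}$$

and all new effects originate at the zeros of $u$.

Two such effects were described in [Slunyaev et al., 2023]. The modulational instability of small quasi-sinusoidal waves was deduced there from a formally derived modular nonlinear Schrödinger (NLS) equation. Inelastic collisions between solitons of different signs were observed numerically, as they were in [Friedman et al., 2023].

For smooth nonlinearities, rigorous criteria of modulational instability are known [Bronski & Johnson, 2010; Benzoni-Gavage et al., 2014]. They have been evaluated for small waves [Maspero & Radakovic, 2024; Kaushik & Deconinck, 2026] and for long waves [Benzoni-Gavage et al., 2021; Courant, 2026]. The integrable modified KdV equation is understood at all amplitudes [Cui & Pelinovsky, 2025].

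Inelasticity was proved for the quartic KdV equation with very different or nearly equal velocities [Martel & Merle, 2011a,b], and for an explicit range of velocities [Martel & Merle, 2015]; see also the recent preprint [arXiv:2612.50125]. Small solitons of very different sizes with general smooth nonlinearities were treated in [Muñoz, 2010]. These results do not cover (1), whose nonlinearity is not smooth and is exactly integrable on each side of $u=0$.

In Sec. 2 the modulational instability is proved for all amplitudes, with the perturbation analysis placed in Appendix A. The theorem on collisions is stated in Sec. 3, where an approximate two-soliton solution is built and its resonance is computed. The proof is completed in Sec. 4, using estimates from Appendices B and C. Comparing the tails imposed by the past and by the future is an idea of [Martel & Merle, 2015]. Projection on squared eigenfunctions is borrowed from soliton perturbation theory [Kaup & Newell, 1978].

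## 2. Modulational instability of periodic waves of arbitrary amplitude

### 2.1. Periodic waves and their action

Consider the equation $u_t+(p+2)(|u|^pu)_x+u_{xxx}=0$ with $p>0$, which is (1) when $p=1$. Its symmetric sign-changing waves $u=\phi(x-ct)$ satisfy

$$\phi'^2=\mathcal P(\phi),\qquad \mathcal P(s)=2W+cs^2-2|s|^{p+2},\qquad W>0,\ c\in\mathbb R. \tag{3}$$

For $p=1$ this is the whole periodic family constructed in [Slunyaev et al., 2023]. The amplitude $a$ is the only positive root of $\mathcal P$. Thus $2W=a^2(2a^p-c)$, and $W$ increases with $a$.

Let $\phi(0)=a$ and let $h$ be a quarter of the wave length, so that $\phi(h)=0$ and $\phi(x+2h)=-\phi(x)$. The action and its first derivatives are

$$\Theta(W,c)=\int_0^a\!\sqrt{\mathcal P}\,ds=\int_0^h\!\phi'^2dx,\qquad \Theta_W=h,\qquad \Theta_c=\frac12\int_0^h\!\phi^2dx. \tag{4}$$

The substitution $s=a\sigma$ shows that these functions are smooth, and gives

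$$h=\int_0^1\big[2a^p(1-\sigma^{p+2})-c(1-\sigma^2)\big]^{-1/2}d\sigma .$$

This decreases with $a$, so $\Theta_{WW}<0$.

The derivative $\partial_c-\frac{a^2}{2}\partial_W$ leaves $a$ fixed. Applied to $\Theta_c=\frac12\int_0^as^2\mathcal P^{-1/2}ds$, it yields

$$\Theta_{cc}-\frac{a^2}{2}\Theta_{Wc}=\frac14\int_0^as^2(a^2-s^2)\mathcal P^{-3/2}ds>0 .$$

The scaling law $\Theta(\sigma^{1+2/p}W,\sigma c)=\sigma^{1/2+2/p}\Theta(W,c)$ gives

$$\Big(1+\frac2p\Big)W\Theta_{Wc}+c\,\Theta_{cc}=\Big(\frac2p-\frac12\Big)\Theta_c .$$

Eliminating $\Theta_{Wc}$, we obtain

$$\Big[2a^p+\frac2p(2a^p-c)\Big]\Theta_{cc}>\Big(\frac2p-\frac12\Big)\Theta_c .$$

The bracket is positive. Therefore all waves satisfy

$$\Theta_{WW}<0<\Theta_{cc}\qquad\text{when }0<p\le4. \tag{5}$$

### 2.2. Growth of long modulations

In the frame of the wave, consider linear perturbations $e^{\lambda t+iKx}\varphi(x)$ with $\varphi(x+2h)=-\varphi(x)$. Appendix A shows that each simple root $z$ of

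$$\Theta_{WW}\Theta_{cc}z^2=(\Theta_{Wc}z-h)^2 \tag{6}$$

generates an eigenvalue $\lambda=iKz+O(K^2)$. This is the Whitham dispersion relation, known for smooth nonlinearities. The new ingredient is (5), which makes its roots non-real at every amplitude.

**Theorem 1.** *Let $0<p\le4$. Every wave (3) is spectrally unstable to long modulations. For all small $K\neq0$ there is a bounded perturbation with*

$$\mathrm{Re}\,\lambda=\Gamma|K|+O(K^2),\qquad \Gamma=\frac{h\sqrt{-\Theta_{WW}\Theta_{cc}}}{\Theta_{Wc}^2-\Theta_{WW}\Theta_{cc}}>0. \tag{7}$$

The bound $p\le4$ in (5) is sharp. For $c>0$ and $W\to0$, $\Theta_c$ tends to a positive multiple of $c^{2/p-1/2}$. When $p>4$ this decreases with $c$, so some waves have $\Theta_{cc}<0$ and real roots of (6).

For $p=1$, $c=-k^2$ and $a\to0$, the leading terms are

$$h\approx\frac{\pi}{2k},\quad \Theta_{WW}\approx-\frac{2}{k^5a},\quad \Theta_{Wc}\approx\frac{\pi}{4k^3},\quad \Theta_{cc}\approx\frac{3\pi a^2}{16k^3}.$$

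They give $\Gamma\approx k\sqrt{24a/\pi}$, which is the long-modulation limit of the growth rate (23) in [Slunyaev et al., 2023].

## 3. Collisions of two solitons

From now on only (1) is considered, and the notation of Sec. 2 is dropped. We put $f(u)=3|u|u$ and write $\|\cdot\|$ for the $L^2$ norm in $x$. Small positive constants $\gamma,\delta$ may change from line to line. The *residual* of a function $U$ is $\mathcal E=U_t+f(U)_x+U_{xxx}$.

### 3.1. Pure multi-solitons

Every $H^1$ initial condition generates a unique global solution in the class described in Appendix B. A solution is a *pure $n$-soliton* as $t\to+\infty$ (or $-\infty$) if its $H^1$ distance from a sum of $n$ solitons (2) with distinct velocities tends to zero.

**Theorem 2.** *For any two solitons with $\kappa_1>\kappa_2$ there is a solution which tends to their sum in $H^1$ as $t\to-\infty$. Let $u$ be any such solution.*

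*(a) If the signs are equal, then $|u|$ is a KdV two-soliton solution, and the collision is elastic.*

*(b) If the signs differ, then $u$ is neither a pure 1-soliton nor a pure 2-soliton as $t\to+\infty$.*

*(c) If the signs differ and $\kappa_2\le0.8\,\kappa_1$, then $u$ is not a pure $n$-soliton as $t\to+\infty$ for any $n$.*

The following lemma is proved in Appendix B.

**Lemma 1.** *Let $R_1,\dots,R_n$ be solitons with distinct velocities, shifted by small parameters $\xi_1,\dots,\xi_n$. Let $U(x,t;\xi)$ be a smooth family such that $U-\sum R_j$ and its first derivatives in $t$ and $\xi$ are $O(e^{-\gamma t})$ in $H^3$. Suppose that $\|\mathcal E\|_{H^1}\le C_0e^{-\beta t}$ for each fixed $\xi$, with $\beta>0$. Then there is a solution with $\|u-U(\cdot;0)\|_{H^1}\to0$ as $t\to+\infty$, and every such solution satisfies*

$$\|u-U(\cdot;0)\|_{H^1}\le CC_0e^{-\beta t}\quad\text{for large }t.$$

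The lemma applies to $U=\sum R_j$, because then

$$|\mathcal E|+|\mathcal E_x|\le C\sum_{i\ne j}|R_iR_j|. \tag{8}$$

Indeed, where one soliton dominates, $U$ has its sign and $f(U)$ is a polynomial. Elsewhere the two largest solitons are comparable.

Equation (1) is invariant under $(x,t)\to(-x,-t)$, so the existence claim of Theorem 2 follows. Part (a) follows by taking for $\pm U$ the positive KdV two-soliton solution, for which $C_0=0$.

To prove (b) and (c) we use this reflection and argue by contradiction. Thus **$u$ tends to two solitons of different signs as $t\to+\infty$, and is a pure $n$-soliton as $t\to-\infty$.**

### 3.2. Approximate solution for solitons of different signs

Let $r=\kappa_2/\kappa_1\in(0,1)$ and

$$Y=e^{-(x-t)},\qquad Z=e^{-r(x-r^2t)},\qquad \Lambda=\Big(\frac{1-r}{1+r}\Big)^2 .$$

After a scaling, translations in $x$ and $t$, and possibly a change of sign, the outgoing solitons are

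$$R_1=-2\partial_x^2\ln(1+Y),\qquad R_2=2\partial_x^2\ln(1+\Lambda Z).$$

For real $p_1,p_2$ the function $2\partial_x^2\ln|1+p_1Y+p_2Z+\Lambda p_1p_2YZ|$ solves the KdV equation wherever it is finite. We use

$$V=2\partial_x^2\ln\tau,\qquad \tau=1+Y+Z+\Lambda YZ,$$

$$U_\pm=\pm2\partial_x^2\ln|\tau_\pm|,\qquad \tau_\pm=1\mp Y\pm Z-\Lambda YZ .$$

The function $U_+$ solves (1) where it is positive, and $U_-$ where it is negative. Differentiation gives

$$U_\pm=\frac{2YZ}{\tau_\pm^2}\Big[r^2(Y^{-1}+\Lambda Y)-(Z^{-1}+\Lambda Z)\mp2(1-r)^2\Big].$$

The first two terms in the bracket are comparable with $e^{|\ln Y|}$ and $e^{|\ln Z|}$. For $t>0$ these quantities are equal on the rays $x=vt$ and $x=\tilde vt$, where

$$\nu=r(1-r),\quad v=1-\nu,\qquad \tilde\nu=r(1+r),\quad \tilde v=1+\tilde\nu .$$

The second quantity dominates between the rays, and the first outside them. With $y=x-vt$, $\tilde y=x-\tilde vt$, $\epsilon=e^{-\nu t}$ and $\tilde\epsilon=e^{-\tilde\nu t}$, we have

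$$Y^{-1}=\epsilon e^{y},\quad Z=\epsilon e^{-ry},\qquad Y=\tilde\epsilon e^{-\tilde y},\quad Z=\tilde\epsilon e^{-r\tilde y}.$$

Fix a large $B$, and let $t\ge T$ with $T$ large. Then $U_+>0$ for $y\le-B$ and for $\tilde y\ge B$, while $U_-<0$ for $y\ge B$, $\tilde y\le-B$. Let $\theta$ be a smooth step, equal to 0 on $(-\infty,-B]$ and to 1 on $[B,\infty)$, and put

$$U=(1-\zeta)U_++\zeta U_-,\qquad \zeta=\theta(y)-\theta(\tilde y). \tag{9}$$

Each $|\tau_\pm|$ is comparable with $\tau$ wherever $U_\pm$ is used, so $U$ is smooth. It solves (1) exactly outside the two strips $|y|\le B$ and $|\tilde y|\le B$.

Let $\tilde R=2\partial_x^2\ln(1+Z)$. Factoring the leading terms out of $\tau$ and $\tau_\pm$ gives the following estimates, which also hold for derivatives.

| Region | $U$ | $V$ |
|---|---|---|
| $y\le B$ | $R_2+O(Y^{-1})$ | $R_2+O(Y^{-1})$ |
| $y\ge-B,\ \tilde y\le B$ | $R_1+O(Z)$ | $-R_1+O(Z)$ |
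| $\tilde y\ge-B$ | $\tilde R+O(Y)$ | $\tilde R+O(Y)$ |

In particular, $U-R_1-R_2$ is exponentially small, and $\big||U|-V\big|\le C\min(Y,Y^{-1},Z)$. Bound this minimum by $Y^{-1}$ for $y<0$, and by $Z^\vartheta Y^{1-\vartheta}$ with $\vartheta$ slightly above $1/2$ for $y>0$. This gives

$$\big\|e^{sy}(|U|-V)\big\|\le Ce^{-\delta t},\qquad 0\le s<\frac{1+r}{2}, \tag{10}$$

locally uniformly in $s$.

In the first strip,

$$U_\pm=\pm2\partial_y^2\ln\big(1\pm\epsilon(\Lambda e^{-ry}-e^y)-\epsilon^2e^{(1-r)y}\big)=\epsilon\ell\pm\epsilon^2q+O(\epsilon^3).$$

Here $\ell=2(r^2\Lambda e^{-ry}-e^y)$, and $q$ is a linear combination of $e^{-2ry}$, $e^{(1-r)y}$ and $e^{2y}$. The term $\epsilon\ell$ solves the linear KdV equation. The next order of the KdV equation for $U_+$ reads

$$\mathcal Dq+3(\ell^2)'=0,\qquad \mathcal D=\partial_y^3-v\partial_y-2\nu .$$

Since the absolute value is a Lipschitz function, the residual of $U$ in this strip is

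$$\mathcal E=\epsilon^2S(y)+O(\epsilon^3),\qquad S=\mathcal D[(1-2\theta)q]+3(|\ell|\ell)'. \tag{11}$$

In the same way $\mathcal E=\tilde\epsilon^2\tilde S(\tilde y)+O(\tilde\epsilon^3)$ in the second strip, with a bounded $\tilde S$. Moreover, $\|\mathcal E\|_{H^1}\le C\epsilon^2$.

Translations of $U$ in $x$ and $t$ shift the two solitons independently, so they form a family as in Lemma 1. Hence

$$w=u-U,\qquad \|w\|_{H^1}\le C\epsilon^2. \tag{12}$$

### 3.3. Resonance at the zero crossing

The source (11) is resonant with the linear wave $e^{-\mu x+\mu^3t}$ when $\mu$ is a root of

$$g(\mu)=v\mu-\mu^3-2\nu=-\nu-(\mu+1)(\mu-r)(\mu-1+r). \tag{13}$$

The second strip corresponds to $\tilde g(\mu)=\tilde v\mu-\mu^3-2\tilde\nu=g(\mu)+2r(\mu-2r)$.

The polynomial $g$ has exactly one negative root $-m$, and $m<1+r$ because $g(-1-r)=r+5r^2>0$. The other two roots have sum $m$ and product $2\nu/m$, so their real parts are positive. Let $\mu_*$ be one of these two with the least real part, and put $\alpha=\mathrm{Re}\,\mu_*$. Then $\alpha\le m/2$ and $2\nu\ge m\alpha^2$, whence

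$$\alpha<\frac{1+r}{2},\qquad \alpha^3\le\nu,\qquad g<0\ \text{ on }(0,\alpha). \tag{14}$$

Since $g(r)=-\nu$ and $g(2r)=-6r^3$, we have $\mu_*\ne r,2r$. In particular $\tilde g(\mu_*)\neq0$.

We now evaluate $\hat S(\mu)=\int Se^{\mu y}dy$ at $\mu=\mu_*$. For this $\mu$ the expression

$$\mathcal B[\varphi]=\big(\varphi''-\mu\varphi'+(\mu^2-v)\varphi\big)e^{\mu y}$$

satisfies $\mathcal B[\varphi]'=e^{\mu y}\mathcal D\varphi$. Let $y_0\in(-B,B)$ be the zero of $\ell$. By (11), $S=\mathcal D[-2\theta q]$ for $y<y_0$ and $S=\mathcal D[(2-2\theta)q]$ for $y>y_0$. Therefore $\hat S(\mu_*)=-2\mathcal B[q](y_0)$.

The function $\mathcal B[q]$ is a combination of three non-constant exponentials, and its derivative is $-3(\ell^2)'e^{\mu y}$. Using $\ell=2e^{y_0}(e^{-r(y-y_0)}-e^{y-y_0})$ and integrating term by term, we find

$$\hat S(\mu_*)=-\frac{48(1+r)^2\,\mu_*\,e^{(2+\mu_*)y_0}}{(\mu_*-2r)(\mu_*+1-r)(\mu_*+2)}\ne0. \tag{15}$$

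Thus the resonant coefficient does not vanish for any ratio of velocities.

## 4. Inelasticity of collisions between solitons of different signs

### 4.1. Decay ahead of the solitons

Let $R^-$ be the slowest incoming soliton and $\kappa$ its parameter. Call a number $b\in(0,\frac{1+r}{2})$ *admissible* if $e^{bx}w(T)\in L^2$. The next lemma is proved in Appendix C.

**Lemma 2.** *(i) For some $b>\kappa$, $e^{bx}(u-R^-)\in L^2$ at all times.*

*(ii) If the incoming solitons are a pair of different signs with parameters $1$ and $r$, this holds for every $b\in(0,1)$ with $b^3<2\nu$.*

*(iii) If $b$ is admissible, then $\|e^{by}w\|\le Ce^{-\delta t}$ for $t\ge T$.*

For admissible $b$, Hölder's inequality and (12) give

$$\|e^{sy}w\|\le C\epsilon^{2(1-s/b)},\qquad \|e^{sy}w\|\le Ce^{-\delta t},\qquad 0\le s\le b. \tag{16}$$

We also use $\|e^{sy}w\|_{L^1}\le C(\|w\|+\|e^{s'y}w\|)$ for $0<s<s'$.

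### 4.2. Projection on squared eigenfunctions

The squared Jost function of the KdV two-soliton solution $V$ is $\chi=e^{\mu x-\mu^3t}P^2$, where

$$P=(\mu-r)P_0+P_1,\qquad P_0=\frac{\mu-1+(\mu+1)Y}{\tau},\qquad P_1=(\mu+r)Z\,\frac{\mu-1+(\mu+1)\Lambda Y}{\tau}.$$

It satisfies $\chi_t+6V\chi_x+\chi_{xxx}=0$ for every complex $\mu$ [Gardner et al., 1974]. The function $P$ and its derivatives are bounded. With $s=\mathrm{Re}\,\mu$, it follows that

$$|\chi|+|\chi_x|\le C\epsilon^{-2}e^{sy}e^{t\,\mathrm{Re}\,g(\mu)} \tag{17}$$

locally uniformly in $\mu$.

If $b$ is admissible, then $I(t,\mu)=\int w\chi\,dx$ is analytic in the strip $0<s<b$. Put $N=f(U+w)-f(U)$. Since $w_t+(w_{xx}+N)_x=-\mathcal E$,

$$I_t=\Phi(t,\mu):=\int(N-6Vw)\chi_x\,dx-\int\mathcal E\chi\,dx .$$

For small real $\mu>0$, (16) and (17) show that $I\to0$ as $t\to+\infty$. For these $\mu$, therefore,

$$I(t,\mu)=-\int_t^\infty\Phi(t',\mu)\,dt'. \tag{18}$$

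We have $|N-6Vw|\le3w^2+6\big||U|-V\big||w|$. In the first strip $P=(\mu+1)(\mu-r)+O(\epsilon)$, and in the second $P=(\mu-1)(\mu-r)+O(\tilde\epsilon)$. Also

$$\mathrm{Re}\,\tilde g-\tilde\nu=\mathrm{Re}\,g+r(2s-1-r)-4r^2 .$$

Hence (10)–(12) and (17) give, for $0<s<\frac{1+r}{2}$,

$$\Phi=-C_1e^{gt}-C_2e^{\tilde gt}+e^{t\,\mathrm{Re}\,g}\,O\Big(e^{-\delta t}+\epsilon^{-2}\!\int w^2e^{sy}dx\Big). \tag{19}$$

Here $C_1(\mu)=(\mu+1)^2(\mu-r)^2\hat S(\mu)$ and $C_2(\mu)$ are entire functions.

**Lemma 3.** *No $b>\alpha$ is admissible.*

*Proof.* Suppose that one is. For $s<b$, (12) and (16) give

$$\int w^2e^{sy}dx\le\|w\|\,\|e^{sy}w\|\le C\epsilon^2e^{-\delta t}.$$

So the remainder in (19) is $O(e^{(\mathrm{Re}\,g-\delta)t})$. Its integral $H(\mu)$ over $t\ge T$ is analytic where $0<s<b$ and $\mathrm{Re}\,g<\delta$.

This set contains the path which follows the real axis from $0$ to $\alpha$ and then goes vertically to $\mu_*$. Indeed, $g\le0$ on the first part by (14). On the second part $\mathrm{Re}\,g(\alpha+ik)=g(\alpha)+3\alpha k^2$ increases to zero.

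For small $\mu>0$, (18) gives

$$g\tilde g\,\big(I(T,\mu)+H(\mu)\big)=-C_1\tilde g\,e^{gT}-C_2\,g\,e^{\tilde gT}.$$

Both sides are analytic along the path, so the identity holds at $\mu_*$. There it reads $C_1(\mu_*)\tilde g(\mu_*)=0$, which contradicts (15) and $\mu_*\ne r,2r$. ∎

**Lemma 4.** *Suppose that $\kappa\le\min(r,\alpha)$ and $g(\kappa)<0$. Then $I(t,\cdot)$ continues analytically from $(0,\kappa)$ to a fixed disc around $\kappa$. It tends to zero uniformly in this disc as $t\to+\infty$.*

*Proof.* By Lemma 2(i) every $b<\kappa$ is admissible, and (16) gives

$$\int w^2e^{sy}dx=\|e^{sy/2}w\|^2\le C\epsilon^{4-2s/b},\qquad s\le2b .$$

On $(0,\kappa]$ we have $\tilde g<g<0$. Taking $b$ close to $\kappa$, we see from (19) that $\Phi$ decays exponentially, uniformly in a complex neighbourhood of each point of $(0,\kappa]$. The right-hand side of (18) is then the required continuation. ∎

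### 4.3. Completion of the proof

The integrals $\int u^2dx$ and $\int(u_x^2-2|u|^3)dx$ are conserved. For a soliton they equal $\frac23\kappa^3$ and $-\frac25\kappa^5$. The parameters $k_1>\dots>k_n=\kappa$ of the incoming solitons therefore obey

$$\sum k_j^3=1+r^3,\qquad \sum k_j^5=1+r^5 .$$

These equations exclude $n=1$. For $n\ge2$,

$$1+r^5\le\kappa^5+(1+r^3-\kappa^3)^{5/3},$$

with equality only for $n=2$. The right-hand side strictly decreases with $\kappa$ in the relevant range $\kappa^3\le(1+r^3)/2$, and equals $1+r^5$ at $\kappa=r$. So either the incoming parameters are $1$ and $r$, or $n\ge3$ and $\kappa<r$.

**Two incoming solitons.** Their signs differ, since otherwise $u$ would keep one sign by part (a). By (14) we can choose $b\in(\alpha,\frac{1+r}{2})$ with $b^3<2\nu$. Lemma 2(ii) and the table in Sec. 3.2 show that

$$e^{bx}\big(w-(R^--\tilde R)\big)\in L^2 .$$

If $r>\alpha$, we may also take $b<r$. Then $b$ is admissible, contrary to Lemma 3.

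Let $r\le\alpha$. As $x\to+\infty$ we have $R^--\tilde R=DZ+O(Z^2)$ with a constant $D$, and $D=0$ only if $R^-=\tilde R$. We show that $D=0$.

Split $I=(\mu-r)^2I_0+I_1$, where $I_0=\int we^{\mu x-\mu^3t}P_0^2\,dx$. Since $|P_1|\le C\min(1,Z)\le CZ^{3/4}$,

$$|I_1|\le C\epsilon^{-5/4}e^{t\,\mathrm{Re}\,g}\,\big\|e^{(s-3r/4)y}w\big\|_{L^1}.$$

For $\mu$ near $r$ the last norm is $O(\epsilon)$, by (16) with an admissible exponent close to $r$. As $g(r)=-\nu$, the function $I_1$ is analytic in a fixed disc around $r$, and is $O(\epsilon^{1/2})$ there.

On the other hand, $P_0\to\mu-1$ exponentially as $x\to+\infty$. Thus, for fixed $t$,

$$I_0=\frac{D(1-r)^2}{r-\mu}+O(1)\qquad\text{as }\mu\uparrow r .$$

The continuation of $I$ given by Lemma 4 therefore satisfies

$$\partial_\mu(I-I_1)(t,r)=-D(1-r)^2 .$$

By Lemma 4 and Cauchy's estimate, the left-hand side tends to zero as $t\to+\infty$. So $D=0$ and $R^-=\tilde R$. Then $b$ is admissible, again contrary to Lemma 3. This proves (b).

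**Three or more incoming solitons.** Now $\kappa<r\le0.8$. If $\kappa>\alpha$, Lemma 2(i) gives an admissible $b>\alpha$, contrary to Lemma 3.

Let $\kappa\le\alpha$. We claim that $g(\kappa)<0$. For $r\le1/2$ this is clear from the factorization (13). For $1/2<r\le0.8$ we have $\nu\ge0.16$, and

$$\max_{\mu>0}g=2(v/3)^{3/2}-2\nu\le2(0.28^{3/2}-0.16)<0 .$$

By Lemma 4, $I(T,\mu)$ stays bounded as $\mu\uparrow\kappa$. However, Lemma 2(i) shows that on $x>0$ the function $w(T)$ equals $De^{-\kappa x}$, with $D\ne0$, plus a term in $e^{-(\kappa+\delta)x}L^2$. Hence

$$I(T,\mu)\sim\frac{D(\kappa-1)^2(\kappa-r)^2e^{-\kappa^3T}}{\kappa-\mu},$$

which is unbounded. This contradiction proves (c).

## 5. Conclusions

The modulational instability of the modular KdV equation is not limited to the range of the envelope equation. It affects the whole family of symmetric periodic waves, from sinusoids to trains of alternating solitons. Formula (7) gives the growth rate of long modulations throughout this family.

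For two solitons the alternative is exact: the collision is elastic if and only if the signs coincide. The reason is the explicit coefficient (15), produced by the jump of $f''$ at the zero crossing. Equation (1) therefore lacks the elastic collisions characteristic of integrable KdV equations, at every ratio of velocities of an opposite-sign pair.

Some questions remain open. Theorem 1 concerns the linear stage only and does not bound the heights of rogue waves. Theorem 2 does not determine whether a collision produces radiation, breathers or both. For amplitude ratios above 0.64 it does not exclude an outcome made of three or more solitons.

## Appendix A. Perturbation of the eigenvalue problem for periodic waves

The notation is that of Sec. 2. The linearized equation is $\partial_t=\partial_xL$, with

$$L=-\partial_x^2+c-(p+1)(p+2)|\phi|^p .$$

The potential is continuous, even and $2h$-periodic. On $2h$-antiperiodic functions $\partial_x$ is invertible, and $L$ is self-adjoint with compact resolvent.

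Differentiating the profile equation and the condition $\phi(h)=0$ gives

$$L\phi'=L\phi_W=0,\qquad L\phi_c=-\phi,\qquad L(x\phi')=-2\phi'',$$

$$\phi'(h)=-\sqrt{2W},\qquad \phi_j(h)=\sqrt{2W}\,\Theta_{Wj}\quad(j=W,c).$$

Even antiperiodic functions vanish at $h$, whereas $\phi_W(h)\ne0$. So the kernel of $L$ is spanned by $\phi'$.

With $\lambda=iKz$, apply $(\partial_x+iK)^{-1}$ to the eigenvalue problem. It becomes

$$\big[L-iK(2\partial_x+z\partial_x^{-1})+K^2(1-z\partial_x^{-2})+O(K^3)\big]\varphi=0 ,$$

where the operator is analytic in $(K,z)$ as a map from $H^2$ to $L^2$.

Put $\rho=2\phi''+z\phi$. The Lyapunov – Schmidt reduction gives $\varphi=\phi'+iKL^{-1}\rho+O(K^2)$ and an analytic scalar equation $K^2[\Delta(z)+O(K)]=0$, where

$$\Delta(z)=\int_0^h\big(\phi'^2+z\phi^2-\rho L^{-1}\rho\big)dx .$$

On $[0,h]$, the even solution which vanishes at $h$ is

$$L^{-1}\rho=-x\phi'-z\phi_c+\frac{z\Theta_{Wc}-h}{\Theta_{WW}}\,\phi_W .$$

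Differentiating (4) and integrating by parts, we get

$$\int_0^h\!\rho\,\phi_j\,dx=z\Theta_{cj}-\Theta_j-2W\Theta_{Wj},\qquad \int_0^h\!\rho\,x\phi'\,dx=2Wh-\Theta-z\Theta_c .$$

Substitution yields

$$\Delta(z)=\Theta_{cc}z^2-\frac{(z\Theta_{Wc}-h)^2}{\Theta_{WW}},$$

so $\Delta=0$ is equation (6). Under (5) its roots are $z=h/(\Theta_{Wc}\pm i\sqrt{-\Theta_{WW}\Theta_{cc}})$. They are simple, and the implicit function theorem gives (7).

## Appendix B. The initial-value problem and convergence to multi-solitons

**The class of solutions.** The existence theorem of [Friedman et al., 2023] requires data without zeros, so we use a different class. Solutions are continuous in $t$ with values in $H^1$, and on bounded time intervals they have finite norm

$$\|u\|_X=\|u\|_{L^\infty_tH^1}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u_x\|_{L^4_tL^\infty_x}+\|u\|_{L^2_xL^\infty_t}.$$

For the linear KdV flow on a unit time interval, this norm is bounded by the $H^1$ norm of the data. The weaker norm $\|u\|_{X_0}=\|u\|_{L^\infty_tL^2}+\|u_x\|_{L^\infty_xL^2_t}$ is bounded by their $L^2$ norm [Kenig et al., 1993]. Since $f'$ is Lipschitz,

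$$\|f(u)_x\|_{L^2_tH^1}\le C\|u\|_X^2,\qquad \|f(u)_x-f(\bar u)_x\|_{L^2_tL^2}\le C(\|u\|_X+\|\bar u\|_X)\|u-\bar u\|_{X_0}.$$

For short times the Duhamel map therefore preserves a ball of $X$ and is a contraction in $X_0$. The same bounds justify, by mollification, the two conservation laws and the identities below. The conservation laws make the solution global.

**Proof of Lemma 1.** We adapt the energy method of [Martel, 2005]; a related statement for the quartic equation is Lemma 2.1 of [arXiv:2612.50125]. Number the solitons so that their velocities satisfy $c_1>\dots>c_n$, and write $|w|_1=\|w\|_{H^1}$.

By the implicit function theorem, choose $\xi(t)\to0$ so that $w=u-U(\cdot;\xi(t))$ is orthogonal to all $R_{j,x}$. Put

$$N=f(U+w)-f(U),\quad N_2=N-f'(U)w,\quad M=w_{xx}+N,\quad G=\int_0^w[f(U+s)-f(U)]\,ds .$$

Then $|N_2|\le3w^2$ and $|wN|+|G|\le C(|U|+|w|)w^2$. The equation for $w$ is

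$$w_t=-M_x-\mathcal E-\sum\dot\xi_jU_{\xi_j},$$

and orthogonality gives $|\dot\xi|\le C(|w|_1+\|\mathcal E\|)$.

Let $h(x,t)$ and $k(x,t)$ each be a positive constant plus a positive combination of the steps $1-\tanh\delta\big(x-\frac12(c_j+c_{j+1})t\big)$. Denote by $h_j,k_j$ their plateau values at the $j$-th soliton; these increase with $j$. Define

$$\mathcal F=\int\big[h(w_x^2-2G)+kw^2\big]dx+2\sum_jd_j\int R_jw\,dx,\qquad d_j=k_j-c_jh_j .$$

Omitting for the moment the terms with $\mathcal E$ and $\dot\xi$, integration by parts gives

$$\frac{d}{dt}\!\int h(w_x^2-2G)=\int\big[h_t(w_x^2-2G)-h_x(3M^2-2MN)-2h_{xx}w_xM-2hU_tN_2\big],$$

$$\frac{d}{dt}\!\int kw^2=\int\big[(k_t+k_{xxx})w^2-3k_xw_x^2+2k_x(wN-G)-2kU_xN_2\big], \tag{B.1}$$

$$\frac{d}{dt}\!\int R_jw=\int R_{j,x}N_2+O(e^{-\gamma t}|w|_1).$$

The terms of $\dot{\mathcal F}$ are estimated as follows.

- The terms with $N_2$ carry the factor $hU_t+kU_x-\sum d_jR_{j,x}$, which is $O(e^{-\gamma t})$.
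- We have $h_x,k_x\le0$, and the quantities $h_t$, $k_t$, $|h_x|$, $|k_x|$ are comparable. Also $|h_{xx}|\le2\delta|h_x|$ and $|k_{xxx}|\le4\delta^2|k_x|$. For small $\delta$ and $w$, the terms containing derivatives of the weights are therefore at least $-C\int|k_xU|w^2\ge-Ce^{-\gamma t}|w|_1^2$.
- In the quadratic part of $\mathcal F$, the coefficient of $\dot\xi_j$ is $-2\int[h(U_{\xi_jx}w_x-f'(U)U_{\xi_j}w)+kU_{\xi_j}w]$. It equals $2d_j\int R_{j,x}w+O(e^{-\gamma t}|w|_1)$, and the first term vanishes by orthogonality. In the linear part the coefficient is $O(e^{-\gamma t}\max|d_i|)$.
- The residual contributes $O\big(\|\mathcal E\|_{H^1}(|w|_1+\max|d_j|)\big)$.

Put $m(t)=\sup_{t'\ge t}|w(t')|_1$ and $E(t)=e^{-\gamma t}m(t)+C_0e^{-\beta t}$. Since $\mathcal F\to0$, integrating from $t$ to $+\infty$ gives

$$\mathcal F(t)\le CE(t)\big(m(t)+\max|d_j|\big). \tag{B.2}$$

Take $h_j=j/c_j$ and $k_j=j$, except that one $k_j$ is changed by $\pm\frac12$. Then (B.2) gives $|\int R_jw|\le C(m^2+E)$.

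Now take $k_j=j$ for all $j$, so that $d_j=0$. The operator $-\partial_x^2+c_j-6|R_j|$ is that of the KdV soliton. It is positive definite in $H^1$ on the orthogonal complement of $R_j$ and $R_{j,x}$ [Weinstein, 1985]. A partition of unity between the solitons, as in [Martel et al., 2002], then gives

$$|w|_1^2\le C\mathcal F+C\sum_j\Big(\int R_jw\Big)^2 .$$

Hence $m^2\le C(Em+m^4+E^2)$, and so $m\le CC_0e^{-\beta t}$ for large $t$. Integrating $\dot\xi$ gives the same bound for $\xi$. This proves the estimate of the lemma.

For existence, solve (1) with $u_i(t_i)=U(t_i;0)$, where $t_i\to+\infty$. The same inequalities on $[t,t_i]$ and a continuity argument give the bound on $[T,t_i]$, with $T$ independent of $i$. The $u_i$ are bounded in $X$ on bounded time intervals. A subsequence converges locally uniformly to a solution with the same bound.

## Appendix C. Exponential decay ahead of the solitons

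We use truncated exponential weights, as in [Kato, 1983]. Let $w=u-U$ for an approximate solution $U$ with residual $\mathcal E$. For $\eta>0$ put

$$\omega=\frac{e^{b(x-\sigma t)}}{1+\eta e^{b(x-\sigma t)}},\qquad \varrho=\frac{\omega_x}{\omega}\in(0,b).$$

With $k=\omega^2$, the linear terms in (B.1) equal

$$-6\int\varrho\,(\omega w)_x^2+2\int(\varrho^3+\varrho_{xx}-\sigma\varrho)\,\omega^2w^2 .$$

Since $\varrho_x=-\varrho(b-\varrho)$, we have $\varrho^3+\varrho_{xx}=\varrho\,[b^2-3\varrho(b-\varrho)]\le b^2\varrho$. Thus, uniformly in $\eta$,

$$\frac12\frac{d}{dt}\|\omega w\|^2\le\int\big[(b^2-\sigma)\varrho+C(|U|+|U_x|+|w|)\big]\omega^2w^2\,dx+\|\omega\mathcal E\|\,\|\omega w\|. \tag{C.1}$$

**Proof of Lemma 2(i),(ii).** Let $t\to-\infty$ and $\sigma=\kappa^2$. In case (i), let $U$ be the sum of the incoming solitons. In case (ii), let $U$ be the solution (9), reflected, translated and given the proper sign. By Lemma 1, $\|w\|_{H^1}\le Ce^{\beta t}$, with $\beta=2\nu$ in case (ii).

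We also have $\|\omega\mathcal E\|\le Ce^{\beta t}$. In case (ii) this holds because both strips lie to the left of $x=\sigma t$. In case (i) it follows from (8) when $b$ is below the other incoming parameters, after decreasing $\beta$ independently of $b$.

Put $\lambda=\max(0,b(b^2-\kappa^2))$. Then $\lambda<\beta$ in case (ii), and also in case (i) if $b>\kappa$ is close to $\kappa$.

For large $d$ and $|t|$, the quantity $|U|+|U_x|+|w|$ is arbitrarily small on $x>\sigma t+d$. On the rest of the line $\omega$ is bounded uniformly in $\eta$. Hence

$$\frac{d}{dt}\|\omega w\|^2\le2(\lambda+\delta)\|\omega w\|^2+Ce^{2\beta t},\qquad \lambda+\delta<\beta .$$

As $\|\omega w\|\le C\eta^{-1}e^{\beta t}$, the initial term disappears when we integrate from $-\infty$. We get $\|\omega w\|\le Ce^{\beta t}$ uniformly in $\eta$.

Let $\eta\to0$. Since $e^{bx}(U-R^-)\in L^2$, it follows that $e^{bx}(u-R^-)\in L^2$ for large negative $t$. Applying (C.1) with $U=R^-$ and Gronwall's inequality extends this to all later times.

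**Proof of Lemma 2(iii).** Take $U$ from (9) and $\sigma=v$. Note that $b^2<(1+r)^2/4\le v$. By (C.1), $\|e^{by}w\|$ is bounded on bounded time intervals, so we may let $\eta\to0$ in the integrated inequality. Then $\varrho=b$, and the first term in the bracket is a damping.

For large $d$ and $t$, the second term is absorbed by this damping on $x>t+d$. By (12), its integral over $x<t+d$ is at most $Ce^{2b\nu t}\epsilon^4$. Finally,

$$\|e^{by}\mathcal E\|\le C\epsilon^2+Ce^{-2r(1+r-b)t}.$$

Both quantities decay exponentially, and Gronwall's inequality gives $\|e^{by}w\|\le Ce^{-\delta t}$.
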